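\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\Ave}{\operatorname{Ave}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\bgam}{\boldsymbol{\gamma}}

\title{Differentially Private Average Consensus:\\
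The Exact Privacy-Accuracy Trade-Off over All Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best accuracy of differentially private average consensus when the agents randomize independently and an adversary observes every message. The optimization is over all algorithms, including nonlinear, time-varying and interactive ones, and accuracy may be measured by any even loss that is nondecreasing in the size of the error. We prove that it is optimal to perturb each initial state once with staircase noise and then run noise-free Laplacian consensus. We also prove that agents with the same privacy level can use the same staircase. This solves the design problem posed by Nozari, Tallapragada and Cort\'es, for every connected network and all privacy levels. The optimal variance has a closed form. It is strictly below their Laplace optimum, by an exponentially large factor when $\epsilon$ is large. For a common privacy level, the optimal probability of missing the average by more than a given radius is the minimum of an explicit function of one variable. Extensions cover approximate privacy, groups with shared secrets, and vector states.

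\medskip\noindent\emph{Key words:} Average consensus, Differential privacy, Minimax lower bounds, Staircase mechanism, Peakedness
\end{abstract}

\section{Introduction}

Networks of sensors, vehicles and power consumers often need to agree on an average of values that their members do not wish to reveal. Differential privacy protects these values from any observer of the communications, but it requires noise, and noise moves the point of agreement. A designer therefore needs to know how much error is unavoidable, and whether a more elaborate protocol could do better than a simple one. This paper answers both questions exactly.

\emph{Literature Review:} Differential privacy was introduced in~\cite{DMNS} and brought to consensus in~\cite{HMD}. Nozari, Tallapragada and Cort\'es~\cite{NTC} posed the problem of designing the dynamics, the messages and the noise distribution so as to obtain the best privacy and accuracy. They proved that a private algorithm cannot converge to the exact average. They then optimized a family of linear algorithms with geometrically decaying Laplace noise. For $n$ agents with privacy levels $\epsilon_i$ and adjacency bound $\delta$, the best variance in that family is
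\begin{equation}\label{eq:old}
\frac{\delta^2}{n^2}\sum_{i=1}^n\frac{2}{\epsilon_i^2},
\end{equation}
and it is obtained by perturbing the initial states once. Their results leave open where the optimum over all algorithms lies between zero and~\eqref{eq:old}. The work~\cite{HC} gives conditions for other additive noises, including staircase-shaped ones, to be private, and applies them to consensus. The recent trade-offs in~\cite{RWYS,WZWZ} concern particular families of algorithms. Much smaller errors are possible if the agents can correlate their noises without being observed, through encryption~\cite{WLGQW} or secure channels~\cite{PACZ}. That is a different model, to which we return in Section~\ref{sec:ext}.

For a single data holder, Geng and Viswanath~\cite{GV} proved that staircase noise is the optimal additive noise; see also~\cite{SD}. Vector versions appear in~\cite{KSW} and in the work of Melbourne, Diaz and Asoodeh~\cite{MDA}, who introduced the rearrangement approach that we follow in Lemma~\ref{lem:noise}. As noted in~\cite{PACZ}, the result of~\cite{GV} identifies the best variance among schemes in which each user adds one independent noise. It does not cover interactive algorithms, or losses that do not split into a sum over the agents. For interactive protocols, lower bounds on the error of summation are known up to constant factors~\cite{BNO,CSS}. The closest exact result is that of Kairouz, Oh and Viswanath~\cite{KOV}: randomized response is optimal when each party holds a single bit. Like these works, we use the product structure of transcripts.

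\emph{Statement of Contributions:} Our main result, Theorem~\ref{thm:main}, states that for every loss $\ell$ the least worst-case expected loss of a private consensus algorithm is
\[
\min_{\gamma_1,\dots,\gamma_n\in[0,1]}\E\,\ell\Big(\frac{\delta}{n}\sum_{i=1}^nX_i\Big),
\]
where the $X_i$ are independent staircase variables with privacy levels $\epsilon_i$ and shapes $\gamma_i$. The first ingredient is a lower bound that assumes no linearity, continuity or unbiasedness, and only convergence in distribution. The second is a new inequality: averaging the shapes of two staircases with the same privacy level makes their sum more concentrated on every interval centered at zero. Thus one shape parameter per privacy level suffices.

As consequences, we show that the optimal variance is~\eqref{eq:old} with $2/\epsilon_i^2$ replaced by
\begin{equation}\label{eq:V}
V(\epsilon_i),\qquad V(\epsilon)=\beta(\beta+1)+\big[\beta(\beta+\tfrac12)(\beta+1)\big]^{2/3},\qquad \beta=\frac1{e^\epsilon-1},
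\end{equation}
and we find the exact frontier of $(p,r)$-accuracy, the criterion in which the problem of~\cite{NTC} is stated. We also show that every private algorithm is dominated, for all losses at once, by a one-shot staircase algorithm with publicly drawn shapes.

\section{Preliminaries}

We write $x_+=\max\{x,0\}$, $\ones_n$ for the vector of ones, $\Ave(x)=\frac1n\ones_n^Tx$, and $|A|$ for the Lebesgue measure of a set $A$. A \emph{loss} is an even, lower semicontinuous function $\ell:\R\to[0,\infty)$ that is nondecreasing on $[0,\infty)$. The main examples are $x^2$ and $1\{|x|>r\}$. Every loss is the increasing limit of the bounded Lipschitz losses
\begin{equation}\label{eq:approx}
\ell_j(x)=\min\Big\{j,\ \inf_y\big(\ell(y)+j|x-y|\big)\Big\}.
\end{equation}

\subsection{Graph Theory}

Let $\Gc$ be a connected, undirected, weighted graph on $n$ vertices, with Laplacian $L$ and largest weighted degree $d_{\max}$. For $0<h<1/d_{\max}$, the powers of $I_n-hL$ converge to $\frac1n\ones_n\ones_n^T$ at the geometric rate $\bar\lambda<1$, the spectral radius of $I_n-hL-\frac1n\ones_n\ones_n^T$.

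\subsection{Peakedness and Rearrangement}

We write $X\preceq Y$, and call $X$ \emph{more peaked} than $Y$, if $\pr\{|X|>R\}\le\pr\{|Y|>R\}$ for all $R\ge0$. In that case $\E\ell(X)\le\E\ell(Y)$ for every loss. A random variable is \emph{symmetric unimodal} if it has an even density that is nonincreasing on $[0,\infty)$. If $U$ is symmetric unimodal and independent of $X$ and $Y$, then
\begin{equation}\label{eq:birn}
X\preceq Y\quad\Longrightarrow\quad X+U\preceq Y+U,
\end{equation}
because $x\mapsto\pr\{|x+U|>R\}$ is a loss. This observation is due to Birnbaum~\cite{Bir}.

The symmetric decreasing rearrangement of a density $f$ is the density
\[
f^*(x)=\int_0^\infty1\{|x|<\rho(t)\}\,dt,\qquad\rho(t)=\tfrac12|\{f>t\}|.
\]
Let $U_1,\dots,U_n$ be independent with densities $f_i$, and let $U_1^*,\dots,U_n^*$ be independent with densities $f_i^*$. The Brascamp--Lieb--Luttinger inequality~\cite{BLL}, applied to the $f_i$ and the indicator of an interval, gives
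\begin{equation}\label{eq:bll}
\textstyle\sum_iU_i^*\preceq\sum_iU_i-a\qquad\text{for every }a\in\R.
\end{equation}

\subsection{Staircase Distributions}

For $\epsilon>0$, let $\Dc_\epsilon$ be the set of probability measures $\mu$ on $\R$ with $\mu(A)\le e^\epsilon\mu(A+s)$ for all Borel $A$ and all $|s|\le1$. Put $b=e^{-\epsilon}$ and $\beta=b/(1-b)$, and let $K$ be geometric, with $\pr\{K=k\}=(1-b)b^k$ for $k\ge0$. Its mean is $\beta$, its variance is $\beta(\beta+1)$, and its third central moment is $\beta(\beta+1)(2\beta+1)$. The staircase distribution $\St(\epsilon,\gamma)$ of~\cite{GV}, with shape $\gamma\in[0,1]$, has density
\begin{equation}\label{eq:st}
f_{\epsilon,\gamma}(x)=\frac{\pr\{K+\gamma>|x|\}}{2(\gamma+\beta)}\ \propto\ \sum_{k\ge0}b^k\,1\{|x|<k+\gamma\}.
\end{equation}
It is symmetric unimodal. It belongs to $\Dc_\epsilon$, since the density drops by the factor $b$ when $|x|$ grows by one. By Scheff\'e's lemma, it is continuous in total variation as a function of $(\epsilon,\gamma)$.

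The part of the box $\prod_i[-a_i,a_i]$ on which $\sum_ix_i>R$ has volume $\frac1{n!}\sum_{\xi\in\{\pm1\}^n}\xi_1\cdots\xi_n(\sum_i\xi_ia_i-R)_+^n$, as one sees by integrating one coordinate at a time. Hence, for independent $X_i\sim\St(\epsilon,\gamma)$ and $R\ge0$,
\begin{equation}\label{eq:tail}
\pr\Big\{\Big|\sum_{i=1}^nX_i\Big|>R\Big\}
=\frac{2}{n!\,(2\gamma+2\beta)^n}\sum_{j=0}^n(-1)^j\binom nj\E\big(N_j+(n-2j)\gamma-R\big)_+^n.
\end{equation}
Here $N_j=\sum_{i\le n-j}K_i-\sum_{i>n-j}K_i$, and $K_1,\dots,K_n$ are independent copies of $K$.

\section{Problem Statement}

There are $n\ge2$ agents on the graph $\Gc$, with initial states $\theta_0=(\theta_{0,1},\dots,\theta_{0,n})\in\R^n$. Agent $i$ has a private random seed $\omega_i$, and there is a public seed $\omega_0$. The seeds are independent, and their laws do not depend on $\theta_0$. Starting from $T_{-1}=\omega_0$, an \emph{algorithm} produces messages, transcripts and states by
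\begin{equation}\label{eq:model}
x_i(k)=G_{i,k}(\theta_{0,i},\omega_i,T_{k-1}),\qquad T_k=(T_{k-1},x(k)),\qquad\theta_i(k+1)=F_{i,k}(\theta_{0,i},\omega_i,T_k).
\end{equation}
Seeds and messages take values in arbitrary standard Borel spaces, the states are real, and $F_{i,k}$ and $G_{i,k}$ are arbitrary Borel maps. The algorithms of~\cite{NTC}, with noise generated independently by each agent, are the special case in which $\omega_i$ is the noise sequence of agent $i$. Our lower bound lets every agent read the whole transcript. The algorithm that attains it uses only messages from neighbors in $\Gc$.

\begin{definition}[Differential Privacy]\label{def:dp}
Fix $\delta>0$ and $\beps=(\epsilon_1,\dots,\epsilon_n)\in(0,\infty)^n$. An algorithm is \emph{$\beps$-private} if, whenever $\theta_0$ and $\theta_0'$ differ only in coordinate $i$ and by at most $\delta$,
\begin{equation}\label{eq:dp}
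\pr_{\theta_0}\{T_k\in\Oc\}\le e^{\epsilon_i}\,\pr_{\theta_0'}\{T_k\in\Oc\}\qquad\text{for all $k$ and all Borel sets $\Oc$}.
\end{equation}
\end{definition}

By the monotone class theorem, this is equivalent to the same inequality for the infinite transcript.

\begin{definition}[Risk and Accuracy]
An algorithm is a \emph{consensus algorithm} if, for every $\theta_0$, the vector $\theta(k)$ converges in distribution to $\theta_\infty\ones_n$ for some real random variable $\theta_\infty$. Its \emph{risk} for the loss $\ell$ is
\[
J_\ell=\sup_{\theta_0\in\R^n}\E_{\theta_0}\,\ell\big(\theta_\infty-\Ave(\theta_0)\big).
\]
It is \emph{$(p,r)$-accurate} if, for every $\theta_0$, the limit is unbiased and $\pr_{\theta_0}\{|\theta_\infty-\Ave(\theta_0)|>r\}\le p$.
\end{definition}

Measuring the error of the whole vector in the Euclidean norm, as in the definition of~\cite{NTC}, only multiplies $r$ by $\sqrt n$.

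\begin{problem}[Optimal Private Average Consensus]\label{prob}
Given $\beps$ and $\ell$, minimize $J_\ell$ over all $\beps$-private consensus algorithms. In particular, find all pairs $(p,r)$ for which such an algorithm can be $(p,r)$-accurate.
\end{problem}

The answer involves the following quantities. For $\bgam\in[0,1]^n$ and independent $X_i\sim\St(\epsilon_i,\gamma_i)$, let
\[
\Psi_\ell(\bgam)=\E\,\ell\Big(\frac\delta n\sum_{i=1}^nX_i\Big),\qquad J_\ell^*(\beps)=\min_{\bgam\in[0,1]^n}\Psi_\ell(\bgam).
\]
For bounded $\ell$, the function $\Psi_\ell$ is jointly continuous in $(\beps,\bgam)$, so $J_\ell^*$ is continuous in $\beps$. In general $\Psi_\ell$ is lower semicontinuous by~\eqref{eq:approx}, so the minimum is attained. It may be infinite if $\ell$ grows quickly.

\section{Obstructions to Accurate Differentially Private Average Consensus}

We prove that $J_\ell\ge J_\ell^*(\beps)$ by the classical method of increasingly diffuse priors. The first lemma says that interaction cannot correlate the adversary's uncertainties about different agents, and that a value on which two agents agree is effectively public.

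\begin{lemma}[Structure of the Posterior]\label{lem:post}
Let the initial states be drawn independently of each other and of the seeds.
\begin{enumerate}
\item[(i)] The pairs $Z_i=(\theta_{0,i},\omega_i)$ are conditionally independent given $T_k$.
\item[(ii)] For a consensus algorithm, there are random variables $Y_k$, conditionally independent of $\theta_0$ given $T_k$, such that $\lim_k\E\,\ell(Y_k-\Ave(\theta_0))\le J_\ell$ for every bounded Lipschitz loss $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The claim holds for $k=-1$. Assume it for $T=T_{k-1}$ and write $x_i=x_i(k)$, which is a function of $(Z_i,T)$. Take bounded Borel functions $\phi_i,\psi_i$ and let $g_i=\E[\phi_i(Z_i)\mid T,x_i]$. Using the induction hypothesis in the first and last steps,
\[
\E\Big[\prod_i\phi_i(Z_i)\psi_i(x_i)\Bigm|T\Big]
=\prod_i\E[\phi_i(Z_i)\psi_i(x_i)\mid T]
=\prod_i\E[g_i\psi_i(x_i)\mid T]
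=\E\Big[\prod_ig_i\psi_i(x_i)\Bigm|T\Big].
\]
Thus $\E[\prod_i\phi_i(Z_i)\mid T_k]=\prod_ig_i$. Taking all but one of the $\phi_i$ equal to $1$ gives $g_i=\E[\phi_i(Z_i)\mid T_k]$, which proves the claim.

(ii) Draw $Y_k$, using fresh randomness, from the conditional law of $\theta_2(k+1)$ given $T_k$. By (i), the pair $(\theta_1(k+1),Y_k)$ has the same law as $(\theta_1(k+1),\theta_2(k+1))$. The difference $\theta_1(k+1)-\theta_2(k+1)$ tends to zero in probability for each fixed $\theta_0$. By dominated convergence it does so under the prior as well. Hence $\theta_1(k+1)-Y_k\to0$ in probability, and
\[
\E\,\ell(Y_k-\Ave(\theta_0))-\E\,\ell(\theta_1(k+1)-\Ave(\theta_0))\to0.
\]
Again by dominated convergence, the second term tends to the prior average of $\E_{\theta_0}\ell(\theta_\infty-\Ave(\theta_0))$, which is at most $J_\ell$.
\end{proof}

The second lemma extends the optimality of staircases from a single noise~\cite{GV,MDA} to sums of noises.

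\begin{lemma}[Sums of Private Noises]\label{lem:noise}
Let $U_1,\dots,U_n$ be independent, with $\Law(U_i)\in\Dc_{\epsilon_i}$. For every $a\in\R$ and every loss $\ell$,
\[
\E\,\ell\Big(\frac\delta n\Big(\sum_iU_i-a\Big)\Big)\ge J_\ell^*(\beps).
\]
\end{lemma}

\begin{proof}
Fix $\mu\in\Dc_\epsilon$. Averaging the defining inequality over $s\in[-1,1]$ gives $\mu(A)\le e^\epsilon|A|/2$. So $\mu$ has a bounded density $f$, and for each $|s|\le1$ we have $f(x+s)\ge bf(x)$ for almost every $x$. Let $A_t$ be the set of Lebesgue density points of $\{f>t\}$. Then $A_t+[-1,1]\subseteq A_{bt}$, and the Brunn--Minkowski inequality gives
\begin{equation}\label{eq:step}
\rho(bt)\ge\rho(t)+1\qquad\text{whenever }\rho(t)>0.
\end{equation}
Splitting the integral that defines $f^*$ at the powers of $b$, we get
\[
f^*=\int_b^1g_t\,dt,\qquad g_t(x)=\sum_{k\in\Z}b^k\,1\{|x|<\rho(b^kt)\}.
\]
For almost every $t$, the integral of $g_t$ is finite and positive. So $f^*$ is a mixture of the symmetric unimodal densities $g_t/\|g_t\|_1$. We claim that for each of these there is a more peaked staircase.

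Fix $t$ and put $\rho_k=\rho(b^kt)$. The function $y\mapsto\sum_{k\in\Z}b^k(k+y)_+$ is positive and continuous, and it is multiplied by $1/b$ when $y$ grows by one. We can therefore choose $y$ such that the numbers $a_k=(k+y)_+$ satisfy $\sum_kb^ka_k=\sum_kb^k\rho_k$. The function
\[
\tilde g(x)=\sum_{k\in\Z}b^k\,1\{|x|<a_k\}
\]
has the same integral as $g_t$. It is a multiple of $f_{\epsilon,\gamma}$, where $\gamma$ is the fractional part of $y$.

If $\rho_k>a_k$, then $\rho_{k+1}>a_{k+1}$ by~\eqref{eq:step}. Since the weighted sums agree, either $\rho_k=a_k$ for all $k$, or there is an integer $k_0$ such that $\rho_k>a_k$ exactly when $k\ge k_0$. In the first case $\tilde g=g_t$. In the second, a termwise comparison gives $\tilde g\ge g_t$ on $\{|x|<a_{k_0}\}$ and $\tilde g\le g_t$ elsewhere. As the integrals are equal, $\tilde g$ puts at least as much mass as $g_t$ on every interval $[-R,R]$. This proves the claim.

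By~\eqref{eq:bll}, the expectation in the lemma is at least $\E\ell(\frac\delta n\sum_iU_i^*)$. Condition on the mixture component of each $U_i^*$. By the claim and repeated use of~\eqref{eq:birn}, the summands can be replaced one at a time by staircases without increasing the expected loss. Each conditional expectation is thus at least $J_\ell^*(\beps)$.
\end{proof}

\begin{proposition}[Lower Bound]\label{prop:lb}
Every $\beps$-private consensus algorithm satisfies $J_\ell\ge J_\ell^*(\beps)$ for every loss $\ell$.
\end{proposition}

\begin{proof}
Suppose first that $\ell$ is bounded and Lipschitz. Fix $\lambda>0$ and let $\theta_{0,i}=\delta U_i$, where the $U_i$ are independent with density $\frac\lambda2e^{-\lambda|u|}$. Shifting the $i$th coordinate of $U$ by $s\in[-1,1]$ changes the prior density by a factor of at most $e^\lambda$. Together with~\eqref{eq:dp}, this gives
\[
\pr\{U_i\in A,\ T_k\in\Oc\}\le e^{\epsilon_i+\lambda}\,\pr\{U_i\in A+s,\ T_k\in\Oc\}
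\]
for all Borel $A$ and $\Oc$. So, for fixed $A$ and $s$, the conditional law $\mu_i$ of $U_i$ given $T_k$ satisfies $\mu_i(A)\le e^{\epsilon_i+\lambda}\mu_i(A+s)$ almost surely.

Almost surely, this holds simultaneously for all rational $s\in[-1,1]$ and all finite unions $A$ of open intervals with rational endpoints. Given a real $s\in[-1,1]$, a compact set $C$ and an open set $B\supseteq C+s$, there are such a union $A\supseteq C$ and a rational $s'\in[-1,1]$ with $A+s'\subseteq B$. Hence $\mu_i(C)\le e^{\epsilon_i+\lambda}\mu_i(B)$. By regularity, $\mu_i\in\Dc_{\epsilon_i+\lambda}$ almost surely.

By Lemma~\ref{lem:post}, conditionally on $(T_k,Y_k)$ the $U_i$ are independent with laws $\mu_i$. Lemma~\ref{lem:noise}, with $a=nY_k/\delta$, yields
\[
\E\,\ell(Y_k-\Ave(\theta_0))\ge J_\ell^*(\beps+\lambda\ones_n).
\]
Letting $k\to\infty$ and then $\lambda\to0$ gives $J_\ell\ge J_\ell^*(\beps)$.

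For a general loss, take $\ell_j$ from~\eqref{eq:approx}. Let $\bgam^j$ minimize $\Psi_{\ell_j}$, and let $\bgam$ be a limit point of this sequence. For $j\ge m$ we have $J_\ell\ge J_{\ell_j}\ge\Psi_{\ell_j}(\bgam^j)\ge\Psi_{\ell_m}(\bgam^j)$. Hence $J_\ell\ge\Psi_{\ell_m}(\bgam)$ for every $m$, and monotone convergence gives $J_\ell\ge\Psi_\ell(\bgam)\ge J_\ell^*(\beps)$.
\end{proof}

The impossibility result of~\cite{NTC} follows by taking $\ell(x)=1\{x\ne0\}$, for which $J_\ell^*=1$.

\section{Optimal Differentially Private Average Consensus Algorithm}

Fix $\bgam\in[0,1]^n$ and $0<h<1/d_{\max}$. Each agent $i$ draws $X_i\sim\St(\epsilon_i,\gamma_i)$ once, and the network runs
\begin{equation}\label{eq:alg}
x(0)=\theta_0+\delta X,\qquad\theta(k+1)=(I_n-hL)\,x(k),\qquad x(k+1)=\theta(k+1).
\end{equation}
This is the one-shot scheme of~\cite{NTC} with a different noise distribution.

\subsection{Convergence, Accuracy and Differential Privacy}

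\begin{proposition}[Performance]\label{prop:ub}
The algorithm~\eqref{eq:alg} is $\beps$-private. For every realization of the noise, all states converge at the geometric rate $\bar\lambda$ to
\[
\theta_\infty=\Ave(\theta_0)+\frac\delta n\sum_{i=1}^nX_i.
\]
The limit is unbiased, and $J_\ell=\Psi_\ell(\bgam)$ for every loss.
\end{proposition}

\begin{proof}
The transcript is a fixed function of $x(0)$. The coordinates of $x(0)$ are independent and $\Law(X_i)\in\Dc_{\epsilon_i}$, which gives~\eqref{eq:dp}. The other claims follow from $\theta(k)=(I_n-hL)^kx(0)$ for $k\ge1$ and the symmetry of the $X_i$.
\end{proof}

\subsection{Optimal Noise Selection}

It remains to choose the shapes. The function $\Psi_\ell$ is symmetric in agents with equal privacy levels, but symmetry alone does not give a symmetric minimizer. The next inequality does. It is in the spirit of Proschan's theorem on weighted sums of log-concave variables~\cite{Pro}, which does not apply here: staircases are not log-concave, and $\gamma$ is not a scale parameter.

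\begin{proposition}[Averaging the Shapes]\label{prop:avg}
Let $\epsilon>0$ and $\gamma_1,\gamma_2\in[0,1]$. Let $S$ be the sum of independent variables with laws $\St(\epsilon,\gamma_1)$ and $\St(\epsilon,\gamma_2)$. Let $\bar S$ be the sum of two independent variables with law $\St(\epsilon,\frac{\gamma_1+\gamma_2}2)$. Then $\bar S\preceq S$.
\end{proposition}

\begin{proof}
Put
\[
\sigma=\gamma_1+\gamma_2,\qquad u=|\gamma_1-\gamma_2|,\qquad z=\sigma+2\beta,\qquad c=\frac{1-b}{1+b}=\frac1{1+2\beta}.
\]
We may assume $u>0$. Note that $u\le\min\{\sigma,2-\sigma\}\le1$ and $u<z$. Let $K,K'$ be independent copies of the geometric variable and let $D=K-K'$, so that $\pr\{D=j\}=cb^{|j|}$ for $j\in\Z$. Let $W$ be independent of $D$, with the triangular law on $[-u,u]$. Thus
\[
\pr\{|W|\le R\}=1-(1-R/u)_+^2,\qquad\E e^{itW}=\frac{2(1-\cos ut)}{u^2t^2}.
\]

\emph{Step 1: a mixture identity.} By~\eqref{eq:st}, the characteristic function of $\St(\epsilon,\gamma)$ is $\E\sin((K+\gamma)t)/((\gamma+\beta)t)$. Since $4(\gamma_1+\beta)(\gamma_2+\beta)=z^2-u^2$ and $D$ is symmetric, the product formula for sines gives
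\[
(z^2-u^2)\,\E e^{itS}=\frac2{t^2}\Big[\cos(ut)\,\E\cos(Dt)-\E\cos\big((K+K'+\sigma)t\big)\Big].
\]
The same formula with $u=0$ holds for $\bar S$. Subtracting, we obtain
\[
z^2\Law(\bar S)=(z^2-u^2)\Law(S)+u^2\Law(D+W).
\]
It therefore suffices to prove $D+W\preceq\bar S$, that is,
\begin{equation}\label{eq:goal}
\pr\{|\bar S|\le R\}\le\pr\{|D+W|\le R\}\qquad\text{for all }R\ge0.
\end{equation}

\emph{Step 2: reduction to $R\le1$.} Let $R\ge0$. Because $|W|<1$ almost surely,
\[
\pr\{D+W>R+1\}=\sum_{j\ge1}cb^j\,\pr\{W>R+1-j\}=b\,\pr\{D+W>R\}.
\]
Because $\Law(\bar S)\in\Dc_\epsilon$, we have $\pr\{\bar S>R+1\}\ge b\,\pr\{\bar S>R\}$. Both variables are symmetric, so~\eqref{eq:goal} at $R$ implies~\eqref{eq:goal} at $R+1$.

\emph{Step 3: the law of $\bar S$ on $[-1,1]$.} Formula~\eqref{eq:tail} with $n=2$ reads
\[
z^2\,\pr\{|\bar S|>R\}=\E(K+K'+\sigma-R)_+^2-\E(|D|-R)_+^2.
\]
Let $0\le R\le1$. The first positive part matters only when $K=K'=0$, and the second only when $D=0$. Using $\operatorname{var}(K+K')=\E D^2$ and $2\E|D|=1/c-c$, we find
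\begin{align*}
\E(K+K'+\sigma-R)_+^2&=\E D^2+(z-R)^2-(1-b)^2(R-\sigma)_+^2,\\
\E(|D|-R)_+^2&=\E D^2-(1/c-c)R+(1-c)R^2.
\end{align*}
Since $z-1/c=\sigma-1$, we have $2z-1/c=cz^2-c(\sigma-1)^2$. Also $(1-b)^2=c(1-b^2)$. Therefore
\begin{equation}\label{eq:two}
\pr\{|\bar S|\le R\}=c\left[R+\frac{R\big(\sigma(2-\sigma)-R\big)+(1-b^2)(R-\sigma)_+^2}{z^2}\right].
\end{equation}

\emph{Step 4: comparison.} At $R=1$, the numerator in~\eqref{eq:two} is $-(1-\sigma)^2+(1-b^2)(1-\sigma)_+^2$. Hence
\begin{equation}\label{eq:one}
\pr\{|\bar S|\le1\}\le c,\qquad\text{with equality only for }\sigma=1.
\end{equation}
If $u\le R\le1$, then $\pr\{|D+W|\le R\}\ge\pr\{D=0\}=c$, and~\eqref{eq:goal} follows.

If $R<u$, put $v=\min\{\sigma,2-\sigma\}$. Then $R<u\le v\le\sigma<z$ and $\sigma(2-\sigma)=v(2-v)\ge v>R$. So~\eqref{eq:two} gives
\[
\pr\{|\bar S|\le R\}\le c\Big[R+\frac{R(v(2-v)-R)}{v^2}\Big]=c\big[1-(1-R/v)^2\big]\le\pr\{D=0\}\,\pr\{|W|\le R\}.
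\]
The right side is at most $\pr\{|D+W|\le R\}$, which completes the proof.
\end{proof}

We can now solve Problem~\ref{prob}.

\begin{theorem}[Exact Privacy-Accuracy Trade-Off]\label{thm:main}
Let $n\ge2$, let $\Gc$ be connected, let $\delta,\epsilon_1,\dots,\epsilon_n>0$, and let $\ell$ be any loss. The minimum of the risk $J_\ell$ over all $\beps$-private consensus algorithms equals $J_\ell^*(\beps)$. It is attained by the unbiased algorithm~\eqref{eq:alg}, with shapes that satisfy $\gamma_i=\gamma_j$ whenever $\epsilon_i=\epsilon_j$.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:lb} and~\ref{prop:ub} give the value and show that every minimizer of $\Psi_\ell$ attains it. The minimizers form a compact set. Choose one with the smallest $\sum_i\gamma_i^2$, and suppose that $\epsilon_i=\epsilon_j$ but $\gamma_i\ne\gamma_j$. Replace both shapes by their average. By Proposition~\ref{prop:avg}, and by~\eqref{eq:birn} applied to each remaining summand, $\Psi_\ell$ does not increase. The sum of squares strictly decreases, which is a contradiction.
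\end{proof}

\begin{corollary}[Optimal Variance]\label{cor:var}
With $V$ as in~\eqref{eq:V}, the least worst-case mean-square error of an $\beps$-private consensus algorithm is
\[
\frac{\delta^2}{n^2}\sum_{i=1}^nV(\epsilon_i).
\]
The unique optimal shapes are $\gamma_i=[\beta_i(\beta_i+\frac12)(\beta_i+1)]^{1/3}-\beta_i$, where $\beta_i=1/(e^{\epsilon_i}-1)$. Moreover, $V(\epsilon)<2/\epsilon^2$ for every $\epsilon>0$.
\end{corollary}

\begin{proof}
The variances of the $X_i$ add, so it remains to minimize each one, as in~\cite{GV}. With $w=\gamma+\beta$, the variance of $\St(\epsilon,\gamma)$ is
\[
\frac{\E(K+\gamma)^3}{3w}=\beta(\beta+1)+\frac{w^2}3+\frac{\beta(\beta+1)(2\beta+1)}{3w}.
\]
This is strictly convex in $w$. Its minimum is $V(\epsilon)$, reached at the geometric mean of $\beta$, $\beta+\frac12$ and $\beta+1$, which corresponds to some $\gamma\in(0,\frac12)$. Finally,
\[
e^{-\epsilon|x|}=\int_0^1\epsilon e^{-\epsilon\gamma}\sum_{k\ge0}b^k\,1\{|x|<k+\gamma\}\,d\gamma.
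\]
So the Laplace law of variance $2/\epsilon^2$ is a mixture of staircases of all shapes, and the inequality is strict.
\end{proof}

\begin{corollary}[Optimal Accuracy]\label{cor:acc}
An $\beps$-private, $(p,r)$-accurate consensus algorithm exists if and only if
\[
p\ge p^*(r):=\min_{\bgam\in[0,1]^n}\pr\Big\{\Big|\sum_{i=1}^nX_i\Big|>\frac{nr}\delta\Big\}.
\]
If all $\epsilon_i$ equal $\epsilon$, then $p^*(r)$ is the minimum of~\eqref{eq:tail} over the single variable $\gamma\in[0,1]$, with $R=nr/\delta$. In that case, for fixed $\epsilon$ and uniformly in $r$,
\[
p^*(r)=\pr\Big\{|N|>\frac r\delta\sqrt{\frac n{V(\epsilon)}}\Big\}+O(n^{-1/2}),
\]
where $N$ is standard normal.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\ell(x)=1\{|x|>r\}$. The third absolute moment of $\St(\epsilon,\gamma)$ is bounded in $\gamma$, and its variance is at least $V(\epsilon)$. So the Berry--Esseen theorem applies uniformly in $\gamma$, and the normal tail is smallest when the variance equals $V(\epsilon)$.
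\end{proof}

\begin{corollary}[Simultaneous Domination]\label{cor:dom}
For every $\beps$-private consensus algorithm there is a probability measure $\nu$ on $[0,1]^n$ such that $\int\Psi_\ell\,d\nu\le J_\ell$ for all losses $\ell$. Thus~\eqref{eq:alg}, with $\bgam$ drawn publicly from $\nu$, is at least as good for every loss.
\end{corollary}

\begin{proof}
Take bounded Lipschitz losses $\ell^1,\dots,\ell^m$ and convex weights $\alpha_j$. Proposition~\ref{prop:lb}, applied to $\ell=\sum_j\alpha_j\ell^j$, gives
\[
\min_{\bgam}\sum_j\alpha_j\Psi_{\ell^j}(\bgam)\le J_\ell\le\sum_j\alpha_jJ_{\ell^j}.
\]
By the minimax theorem, some $\nu$ satisfies $\int\Psi_{\ell^j}\,d\nu\le J_{\ell^j}$ for all $j$. Each such inequality defines a closed subset of the weakly compact set of probability measures on $[0,1]^n$. Hence one $\nu$ works for all bounded Lipschitz losses, and by~\eqref{eq:approx} for all losses.
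\end{proof}

\begin{remark}[Comparison with the Literature]
The ratio of~\eqref{eq:old} to the optimal variance is about $1.04$ when all $\epsilon_i=1$, about $2.7$ when all $\epsilon_i=5$, and about $24$ when all $\epsilon_i=10$. It tends to one as $\epsilon\to0$. So the design of~\cite{NTC} is asymptotically optimal among all algorithms under strong privacy. As $\epsilon\to\infty$, we have $V(\epsilon)\sim2^{-2/3}e^{-2\epsilon/3}$, and the ratio grows exponentially. Corollary~\ref{cor:acc} replaces the sufficient condition that~\cite{NTC} derives from Chebyshev's inequality by a necessary and sufficient one.
\end{remark}

\begin{remark}[Dependence on the Loss]
Consider two agents with the same $\epsilon$. By~\eqref{eq:two} and~\eqref{eq:one}, $p^*(\delta/2)=2/(e^\epsilon+1)$, and the only optimal common shape is $\gamma=\frac12$. The variance is minimized only at a common shape below $\frac12$. By Corollary~\ref{cor:dom}, no algorithm is optimal for both criteria.
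\end{remark}

\begin{remark}[Dropping Agreement]
If the agents need not agree, agent $j$ can subtract its own noise $\delta X_j/n$ from the limit. It can do no better than this with optimally chosen shapes. Indeed, by Lemma~\ref{lem:post}(i), $\theta_j(k+1)-\theta_{0,j}/n$ is conditionally independent of the other initial states given $T_k$. The proof of Proposition~\ref{prop:lb} applies with this variable in place of $Y_k$ and all sums restricted to $i\ne j$.
\end{remark}

\section{Extensions}\label{sec:ext}

\subsection{Approximate Differential Privacy}

For each $i$, let $\Fc_i$ be any set of pairs $(\epsilon,\tau)\in[0,\infty)\times[0,1]$. Replace~\eqref{eq:dp} by
\begin{equation}\label{eq:adp}
\pr_{\theta_0}\{T_k\in\Oc\}\le e^\epsilon\,\pr_{\theta_0'}\{T_k\in\Oc\}+\tau\qquad\text{for all }(\epsilon,\tau)\in\Fc_i.
\end{equation}
This covers approximate and Gaussian differential privacy. Let $V(\Fc)$ be the infimum of $\int x^2\,d\mu$ over the probability measures satisfying
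\begin{equation}\label{eq:anoise}
\mu(A)\le e^\epsilon\mu(A+s)+\tau\qquad\text{for all Borel $A$, $|s|\le1$ and $(\epsilon,\tau)\in\Fc$}.
\end{equation}

\begin{proposition}[Optimal Variance under Approximate Privacy]\label{prop:adp}
The least worst-case mean-square error of a consensus algorithm satisfying~\eqref{eq:adp} is $\frac{\delta^2}{n^2}\sum_iV(\Fc_i)$. When finite, it is attained by~\eqref{eq:alg} with suitable independent, zero-mean noises.
\end{proposition}

\begin{proof}
Condition~\eqref{eq:anoise} is equivalent to the corresponding inequality for continuous test functions with values in $[0,1]$. It is therefore preserved under weak limits, even if $\tau$ is replaced by $\tau+o(1)$ along the sequence. Bounded second moments give tightness, and the second moment is weakly lower semicontinuous. So a finite $V(\Fc_i)$ is attained. The minimizer has mean zero, because~\eqref{eq:anoise} is invariant under translation. The proof of Proposition~\ref{prop:ub} now gives the upper bound.

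Conversely, let an algorithm have worst-case mean-square error $J<\infty$. Let $\theta_{0,i}=\delta U_i$, with the $U_i$ independent and uniform on $[-M,M]$, and let $\ell(x)=\min\{x^2,4\delta^2M^2\}$. By Lemma~\ref{lem:post}(ii), there is a $k$ with $\E\,\ell(Y_k-\Ave(\theta_0))\le J+1/M$. Projecting $Y_k$ onto $[-\delta M,\delta M]$ gives an estimate whose squared error is at most $\ell(Y_k-\Ave(\theta_0))$. Put $X_i^M=\E[U_i\mid T_k]-U_i$. By Lemma~\ref{lem:post}(i),
\[
J+\frac1M\ge\E\operatorname{var}\big(\Ave(\theta_0)\mid T_k\big)=\frac{\delta^2}{n^2}\sum_i\E(X_i^M)^2.
\]
Let $|s|\le1$. Apply~\eqref{eq:adp} to each value of $U$ that stays in the cube when its $i$th coordinate is decreased by $s$. The other values have probability at most $1/(2M)$. Integrating over $U$, we get
\[
\pr\{X_i^M\in A\}\le e^\epsilon\,\pr\{X_i^M\in A+s\}+\tau+\frac1{2M}\qquad\text{for all }(\epsilon,\tau)\in\Fc_i.
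\]
As $M\to\infty$ along a subsequence, the law of each $X_i^M$ converges weakly to a law satisfying~\eqref{eq:anoise} for $\Fc_i$. Hence $J\ge\frac{\delta^2}{n^2}\sum_iV(\Fc_i)$.
\end{proof}

\begin{remark}[Other Losses]
For general losses, the optimality of independent one-shot noise needs pure privacy. Let every $\Fc_i=\{(\epsilon,\tau)\}$, with $\epsilon>0$ and $0<\tau<1$. The atoms of a law satisfying~\eqref{eq:anoise} have total mass at most $\tau$, since a countable set is disjoint from almost all of its translates. So independent one-shot noises give the exact average with probability at most $\tau^n$. Now let the agents omit all noise when a public coin of bias $\tau$ says so, and run~\eqref{eq:alg} otherwise. This satisfies~\eqref{eq:adp} and gives the exact average with probability $\tau$.
\end{remark}

\subsection{Shared Secrets}

Partition the agents into $m\ge2$ groups. Allow the seeds to have any joint law within each group, while different groups remain independent. The adversary still sees only the transcript. Let $\bar\epsilon_j$ be the smallest privacy level in group $j$.

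\begin{proposition}[Groups with Shared Secrets]\label{prop:groups}
In this model, the least risk of an $\beps$-private consensus algorithm is
\[
\min_{\bgam\in[0,1]^m}\E\,\ell\Big(\frac\delta n\sum_{j=1}^mX_j\Big),
\]
where the $X_j\sim\St(\bar\epsilon_j,\gamma_j)$ are independent. In particular, the optimal variance is $\frac{\delta^2}{n^2}\sum_jV(\bar\epsilon_j)$.
\end{proposition}

\begin{proof}
In each group, choose a leader with privacy level $\bar\epsilon_j$. For the lower bound, set all other initial states to zero and merge each group into one agent. Its seed and its message are the tuples of those of the members, and its state is $n/m$ times the leader's state. This is a private consensus algorithm for $m$ agents. Apply Proposition~\ref{prop:lb} to it with the loss $x\mapsto\ell(mx/n)$.

For the upper bound, fix a Borel injection $\iota:\R\to\R/\Z$. Each non-leader $i$ shares with its leader an independent uniform key $\kappa_i\in\R/\Z$ and sends $\iota(\theta_{0,i})+\kappa_i$, relayed along $\Gc$. These messages are independent and uniform, whatever $\theta_0$ is. Each leader recovers the sum of its group. The network then runs~\eqref{eq:alg}, with leader $j$ starting from that sum plus $\delta X_j$ and all other agents starting from zero. Privacy and risk follow as in Proposition~\ref{prop:ub}.
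\end{proof}

For a common privacy level, the optimal variance is thus exactly $m\delta^2V(\epsilon)/n^2$. This describes the whole range between the model of~\cite{NTC}, where $m=n$, and the centralized accuracy approached in~\cite{WLGQW,PACZ}, where the noises are correlated across the entire network.

\subsection{Vector States}

\begin{proposition}[Euclidean States]
Let the states lie in $\R^d$. Measure adjacency in the Euclidean norm, and let the loss of an error $x$ be $\ell(\|x\|)$. Define $\St(\epsilon,\gamma)$ by the density proportional to $\pr\{K+\gamma>\|x\|\}$. Then the least risk is $J_\ell^*(\beps)$, and it is attained by~\eqref{eq:alg}.
\end{proposition}

\begin{proof}
Replace absolute values by norms, and even functions by radial ones. Then~\eqref{eq:birn} holds by Anderson's inequality~\cite{And}, and~\eqref{eq:bll} is also proved in~\cite{BLL} for $\R^d$. In Lemma~\ref{lem:noise}, let $\rho(t)$ be the radius of the ball with the same volume as $\{f>t\}$. The Brunn--Minkowski inequality again gives~\eqref{eq:step}. Choose $y$ so that $\sum_kb^ka_k^d=\sum_kb^k\rho_k^d$. In Proposition~\ref{prop:lb}, use the prior density proportional to $e^{-\lambda\|u\|}$, and boxes in place of intervals. All other steps of Lemmas~\ref{lem:post} and~\ref{lem:noise} and of Propositions~\ref{prop:lb} and~\ref{prop:ub} are unchanged.
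\end{proof}

\section{Conclusions}

We have found the exact cost of differential privacy in average consensus when all messages are observed and the agents randomize independently. For every loss, nonlinear dynamics, memory and interaction give no advantage over one staircase perturbation per agent, and agents with equal privacy levels can use identical noise distributions.

Some questions remain. We have no closed form for the minimizing shape in Corollary~\ref{cor:acc} for general $n$ and $r$, and we do not know whether it is always unique. We have proved that equal shapes suffice only for scalar states. Under approximate privacy, Proposition~\ref{prop:adp} reduces the optimal variance to the single-agent quantity $V(\Fc)$ but does not evaluate it.

\end{document}
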